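# The equivariant Callias index theorem from one invertible operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Hochs and Mathai proved that, for a proper action of a locally compact group $G$, the index in $K_0(C^*(G))$ of a Callias-type operator equals the index of a Dirac operator on a cocompact hypersurface. We give a short direct proof. We write down a relatively compact perturbation of the graded difference of the two operators, and show that it is invertible using the spectral gap of the harmonic oscillator. The manifold, metric and connection are never changed. The proof also works over the reals, and gives the resulting obstruction to positive scalar curvature in $KO$-theory, in every dimension.

## 1. Introduction

### 1.1. The theorem

Let a locally compact group $G$ act properly and isometrically on a complete Riemannian manifold $M$. All geometric data are smooth and $G$-invariant. We write $C^*(G)$ for either the maximal or the reduced group $C^*$-algebra.

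Let $S_0\to M$ be a Dirac bundle with Dirac operator $D_0$ and Clifford multiplication $c$, where $c(v)^2=-\|v\|^2$. Let $\Phi_0$ be a self-adjoint endomorphism of $S_0$, not necessarily bounded. On $S=S_0\oplus S_0$, with the first summand even and the second odd, put
$$
D=\begin{pmatrix}0&D_0\\ D_0&0\end{pmatrix},\qquad 
\Phi=\begin{pmatrix}0&i\Phi_0\\ -i\Phi_0&0\end{pmatrix}.
$$
Assume that $\{D,\Phi\}=D\Phi+\Phi D$ has order zero. Equivalently, $\Phi_0$ commutes with $c$.

Let $M_-$ be a closed cocompact domain with smooth boundary $N$. Let $M_+$ be the closure of its complement, and let $n$ be the unit normal pointing into $M_+$. Assume that for some $\varepsilon>0$,
$$
\Phi^2\ \ge\ \|\{D,\Phi\}\|+\varepsilon\qquad\text{pointwise on }M_+ . \tag{1}
$$
Let $S^N_+\subset S_0|_N$ be the positive spectral subbundle of $\Phi_0$, graded by $ic(n)$. Let $D^{S^N_+}$ be a Dirac operator on it.

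**Theorem 1** ([GHM, Theorem 3.4]). $\ \operatorname{ind}_G(D+\Phi)=\operatorname{ind}_G\big(D^{S^N_+}\big)$ *in* $K_0(C^*(G))$.

*The sign.* The arXiv version of [GHM] states the grading as $-ic(n)$, but its final computation (§5.4) uses the potential $-\Phi$. Our proof covers that pair of conventions too, on replacing $\sigma$ below by $-\sigma$. For $\Phi$ as displayed, the grading must be $ic(n)$. To see this, take $M=\mathbb R$, $c(\partial_x)=i$, $\Phi_0=x$ and $M_-=[-2,2]$. Then $D_0-i\Phi_0=i(\partial_x-x)$ has index $-1$, and $S_+^N$ is a line on which $ic(n)=-1$.

### 1.2. Earlier proofs

For trivial $G$ the theorem is due to Callias [Ca], Anghel [An] and Bunke [Bu], among others. The proofs closest to our setting are of two kinds.

*Cutting and pasting.* One proves a relative index theorem, deforms the data to a product near $N$, reduces to $N\times\mathbb R$ by surgery, and computes there. This is the route of [An], of Cecchini [Ce] for $C^*$-algebra coefficients, and of van den Dungen [vdD] for operator-valued potentials. Braverman and Shi [BS] obtain the gluing step from cobordism invariance.

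It is also the route of [GHM], the only proof I know in the generality of Theorem 1. That proof needs adjointability results on Sobolev modules, a homotopy invariance theorem, a relative index theorem, four auxiliary manifolds, and a compact resolvent lemma on the cylinder.

*Products in $K$-theory.* One identifies the index with a Kasparov product and moves the product to $N$, by the principle that the boundary of Dirac is Dirac. Kucerovsky's short proof [Ku] for trivial $G$ is of this kind. Abdolmaleki and Kucerovsky [AK] give an equivariant version for nonpositively curved manifolds. Bunke and Ludewig [BuL] develop related pairings in coarse homotopy theory.

### 1.3. What is new

Let $A$ be the Dirac operator on $N$. We show that
$$
T=\begin{pmatrix}D+m\Psi&\sqrt\lambda\,J\\ \sqrt\lambda\,J^*&-A\end{pmatrix}
$$
is invertible for large $\lambda$. Here $m\Psi$ is an explicit potential equal to $\Phi$ outside a cocompact set, and $J$ multiplies a section on $N$ by a Gaussian in the normal variable. Since $T$ is a relatively compact perturbation of $(D+\Phi)\oplus(-A)$, Theorem 1 follows.

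The proof uses no relative index theorem, homotopy of unbounded operators, product structure, auxiliary manifold, boundary value problem or Kasparov product. From $K$-theory it needs only the group law, and the fact that a compact perturbation of a degenerate cycle represents zero. No result of [GHM] is used. The proof applies unchanged to real and Clifford-linear operators, and in §5 this gives a $KO$-refinement of the obstruction [GHM, Theorem 2.1]. The Lawson–Yau type existence theorem in [GHM] is independent of the index theorem and is not treated here.

The ingredients have precedents. Gaussian localisation goes back to Witten [Wi] and Bismut–Lebeau [BiL]; for domain walls see [F+]. The matrix $T$ is a Grushin problem in the sense of [SZ]. Aoki et al. [A+] use an invertible matrix of this shape to compare lattice and continuum Dirac operators. The formalism of the involution $\sigma$ follows [CZ].

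## 2. Preliminaries

### 2.1. Graded notation

Let vectors act on $S$ by $\left(\begin{smallmatrix}0&c(v)\\c(v)&0\end{smallmatrix}\right)$, which we again denote by $c(v)$. Write $\Phi=\sigma\phi$, with $\sigma=\left(\begin{smallmatrix}0&i\\-i&0\end{smallmatrix}\right)$ and $\phi=\Phi_0\oplus\Phi_0$. Besides (1), we use only the following properties.

- $S$ is a graded Dirac bundle, with connection $\nabla$ and Dirac operator $D$.
- $\sigma$ is a parallel, odd, self-adjoint involution anticommuting with $c$.
- $\phi$ is even and self-adjoint, and commutes with $\sigma$ and $c$.

Where $\phi$ is invertible, let $P$ be its positive spectral projection, and let $P^\perp=1-P$. These commute with $\sigma$ and $c$. Along $N$ put
$$
\tau=\sigma c(n),\qquad p=\tfrac12(1+\tau)P,\qquad E=p\,(S|_N).
$$
The operator $\tau$ is an even self-adjoint involution. It commutes with $P$ and $c(TN)$, and anticommutes with $c(n)$. In particular $p\,c(n)\,p=0$, so $\nabla^E=p\nabla$ is a Clifford connection on the graded bundle $E\to N$. Let $A$ be its Dirac operator.

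In the setting of §1.1 we have $\tau=ic(n)\oplus(-ic(n))$. Thus $(s_1,s_2)\mapsto s_1+s_2$ identifies $E$ with $S^N_+$ as a graded Clifford module. So $A$ and $D^{S^N_+}$ have the same principal symbol, and hence the same index. With $B=D+\Phi$, we must prove
$$
\operatorname{ind}_G(B)=\operatorname{ind}_G(A). \tag{2}
$$

### 2.2. The Hilbert modules

Let $\mu$ be the modular function of $G$. The Hilbert $C^*(G)$-module $\mathcal E(S)$ is the completion of $\Gamma_c(S)$ for the inner product
$$
\langle u,v\rangle(g)=\mu(g)^{-1/2}(u,gv)_{L^2};
$$
see [Ka, §5] and [Gu, §3]. By properness, for sections supported in a fixed compact set,
$$
\|u\|_{\mathcal E}^2\le\|\langle u,u\rangle\|_{L^1(G)}\le C\|u\|_{L^2}^2. \tag{3}
$$

**We write $|u|^2=\langle u,u\rangle\in C^*(G)$.** Inequalities between such expressions refer to the order of $C^*(G)$. The following rules let us compute as in $L^2$.

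1. For $\alpha>0$, expanding a square gives $\pm(\langle u,v\rangle+\langle v,u\rangle)\le\alpha|u|^2+\alpha^{-1}|v|^2$. Hence $|u+v|^2\le2|u|^2+2|v|^2$.
2. Invariant differential operators can be integrated by parts, since they commute with $G$.
3. Pointwise inequalities between continuous invariant endomorphisms carry over. Indeed, if $V\ge0$ on the support of $u$, then $\langle u,Vu\rangle=|V^{1/2}u|^2\ge0$. In particular, bounded invariant bundle maps are adjointable.

Invariant tensors are bounded on cocompact sets. So the Weitzenböck formula gives
$$
|\nabla u|^2\le|Du|^2+C|u|^2,\qquad |\nabla^Ev|^2\le|Av|^2+C|v|^2, \tag{4}
$$
for $u\in\Gamma_c^\infty(S)$ supported in a fixed cocompact set, and for all $v\in\Gamma_c^\infty(E)$.

### 2.3. The index

The definition of both sides of (2) rests on one standard fact.

**Fact.** *The closures of $B$ on $\mathcal E(S)$ and of $A$ on $\mathcal E(E)$ are self-adjoint and regular. The operator $(A\pm i)^{-1}$ is compact. So is $f(B\pm i)^{-1}$, for every continuous, invariant, cocompactly supported function $f$.*

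For Lie groups this is [Gu, Theorem 3.12 and Proposition 5.5]. The appendix gives a proof for all locally compact groups.

Choose such a function $f\ge0$ for which $B^2+f$ has a positive lower bound; this is possible by (1). By definition [Gu, GHM], $\operatorname{ind}_G(B)\in KK(\mathbb C,C^*(G))$ is the class of $B(B^2+f)^{-1/2}$, where
$$
B(B^2+f)^{-1/2}x=\frac2\pi\int_0^\infty B(B^2+f+s^2)^{-1}x\,ds\qquad(x\in\operatorname{dom}B). \tag{5}
$$
The index $\operatorname{ind}_G(A)$ given by the assembly map is the class of $A(A^2+1)^{-1/2}$ on $\mathcal E(E)$.

**Lemma 2.** *Let $Q$ be an odd, self-adjoint, regular operator on a graded Hilbert module. Let $f\ge0$ be even and adjointable, and suppose $Q^2+f$ has a positive lower bound. Let $W$ be odd, self-adjoint and adjointable. Suppose that $f(Q+i)^{-1}$ and $W(Q+i)^{-1}$ are compact, and that $T=Q+W$ is invertible. Then $Q(Q^2+f)^{-1/2}$ is a compact perturbation of the odd self-adjoint involution $\operatorname{sgn}T$. In particular its class is zero.*

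*Proof.* For $s\ge0$ put $R_s=(Q^2+f+s^2)^{-1}$. Then $\|R_s\|=O((1+s)^{-2})$. Since $|QR_sx|^2\le\langle R_sx,x\rangle$, also $\|QR_s\|=O((1+s)^{-1})$. Multiplying by $T\mp is$ verifies the identity
$$
(Q\pm is)R_s-(T\mp is)^{-1}=(T\mp is)^{-1}\big(W(Q\pm is)-f\big)R_s .
$$
By the resolvent identity, $(T\mp is)^{-1}W$ and $(T\mp is)^{-1}f$ are compact. So the right side is compact, norm-continuous in $s$, and $O((1+s)^{-2})$. Averaging over the two signs shows that the same holds for $QR_s-T(T^2+s^2)^{-1}$. Now integrate over $s$, as in (5). ∎

## 3. The operator $T$

**The collar.** Since $N$ is cocompact, there is $\delta>0$ such that the normal exponential map identifies $N\times(-5\delta,5\delta)$ with an open set $U$ on which $\phi$ is invertible. Let $t$ be the second coordinate, positive in the interior of $M_+$. Extend $n=\operatorname{grad}t$ and $\tau=\sigma c(n)$ to $U$. The metric on $U$ need not be a product.

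Identify $S|_U$ with the pullback of $S|_N$ by parallel transport along the normal geodesics, using the metric connection $P\nabla P+P^\perp\nabla P^\perp$. Then $P$, $\sigma$, $c(n)$ and the grading are independent of $t$.

Write $d\mathrm{vol}_M=\theta^2\,dt\,d\mathrm{vol}_N$ with $\theta>0$. For a section $u$ over $U$, let $u(t)\in\Gamma(S|_N)$ be the restriction of $\theta u$ to $N\times\{t\}$. For sections compactly supported in $U$, Fubini's theorem gives
$$
\langle u,u'\rangle=\int\langle u(t),u'(t)\rangle\,dt .
$$
So such sections lie isometrically in $L^2(\mathbb R)\otimes\mathcal E(S|_N)$. The derivative $\partial_t$ in this picture differs from $\nabla_n$ by an invariant endomorphism.

**The potential.** Fix a smooth function $\rho(t)$ with values in $[0,1]$, equal to $1$ for $|t|\le\delta$ and supported in $|t|<2\delta$. Put $\beta(t)=\rho(t/2)$, and let $K$ be the cocompact set $M_-\cup\{|t|\le4\delta\}$. Define $\Psi=\sigma\psi$, where
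$$
\psi=\beta\,(tP-P^\perp)+(1-\beta)\cdot\begin{cases}\phi&\text{on }M_+,\\ -1&\text{on }M_-.\end{cases}
$$
The endomorphism $\psi$ is smooth, even and self-adjoint, and has three further properties.

- **(a)** It commutes with $\sigma$ and $c$, and on $U$ with $P$.
- **(b)** It equals $\phi$ outside $K$, and equals $tP-P^\perp$ where $|t|\le2\delta$.
- **(c)** It is invertible off $N$. Indeed, on $M_-\setminus N$ it is negative definite, while on $M_+\setminus N$ it is positive definite on $\operatorname{ran}P$ and negative definite on $\operatorname{ran}P^\perp$.

For $\lambda\ge1$, choose any smooth invariant function $m\ge1$ with $m=\lambda$ on $K$ and $m=1$ outside $K\cup U$. Put
$$
B_\lambda=D+m\Psi .
$$

**The coupling.** Let $h_0,h_1,\dots$ be the orthonormal basis of $L^2(\mathbb R)$ given by the Hermite functions, scaled so that
$$
(-\partial_t^2+\lambda^2t^2)h_j=(2j+1)\lambda\,h_j,\qquad h_0(t)=(\lambda/\pi)^{1/4}e^{-\lambda t^2/2}.
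$$
Define an even adjointable map $J:\mathcal E(E)\to\mathcal E(S)$, with its adjoint, by
$$
(Jv)(t)=\rho(t)h_0(t)\,v,\qquad J^*u=\int\rho(t)h_0(t)\,p\,u(t)\,dt .
$$
We have $|Jv|^2=\big(\int\rho^2h_0^2\big)|v|^2$, which is at least $\frac12|v|^2$ for large $\lambda$.

Let $\mathcal E(E)^{\mathrm{op}}$ denote $\mathcal E(E)$ with the opposite grading. On $\mathcal E(S)\oplus\mathcal E(E)^{\mathrm{op}}$ define the odd operators
$$
Q=\begin{pmatrix}B&0\\0&-A\end{pmatrix},\qquad 
W=\begin{pmatrix}m\Psi-\Phi&\sqrt\lambda\,J\\ \sqrt\lambda\,J^*&0\end{pmatrix},\qquad T=Q+W .
$$
The endomorphism $m\Psi-\Phi$ has cocompact support, so $W$ is adjointable and self-adjoint. Thus $T$ is self-adjoint and regular, and the smooth compactly supported sections form a core.

**Proposition 3.** *$T$ is invertible for all sufficiently large $\lambda$.*

**Proof of Theorem 1.** Let $\eta$ be a continuous, invariant, cocompactly supported function equal to $1$ on $K\cup U$. Then $W=W(\eta\oplus1)$, so $W(Q+i)^{-1}$ is compact. Proposition 3 and Lemma 2, applied with $f\oplus1$, give $\operatorname{ind}_G(B)-\operatorname{ind}_G(A)=0$. ∎

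## 4. Proof of Proposition 3

Let $u\in\Gamma_c^\infty(S)$ and $v\in\Gamma_c^\infty(E)$. Throughout, $\lambda$ is large, and $C$ denotes constants independent of $\lambda$, $m$, $u$ and $v$. Split
$$
u=w+z,\qquad w=\rho Pu,\qquad z=(1-\rho P)u .
$$

**Step 1: where the potential is invertible.** Expanding $|B_\lambda z-\Psi z|^2\ge0$ gives
$$
|B_\lambda z|^2\ge\langle z,Vz\rangle,\qquad V=\{B_\lambda,\Psi\}-\Psi^2=\{D,\Psi\}+(2m-1)\Psi^2 .
$$
By (a), $V$ is an endomorphism. It contains no derivative of $m$.

Outside $K$ we have $\Psi=\Phi$, so (1) gives $V\ge(2m-1)\varepsilon\ge m\varepsilon$.

On $K$ we have $m=\lambda$, and $\{D,\Psi\}$ is bounded. Moreover $\Psi^2\ge1/C$ on the range of $1-\rho P$. Indeed, where $|t|<\delta$ this range is $\operatorname{ran}P^\perp$, on which $\psi=-1$. The rest of $K$ is closed, cocompact and disjoint from $N$, so (c) applies there.

Hence, for large $\lambda$, we have $(1-\rho P)(V-m/C)(1-\rho P)\ge0$ at every point of $M$. Therefore
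$$
|\sqrt m\,z|^2\le C\,|B_\lambda z|^2. \tag{6}
$$

**Step 2: where the potential changes sign.** By (b), $B_\lambda w=(D+\lambda t\sigma)w$. Since $\{D,t\sigma\}=c(n)\sigma=-\tau$,
$$
|B_\lambda w|^2=|Dw|^2+\lambda^2|tw|^2-\lambda\langle w,\tau w\rangle .
$$
By (4), $|\partial_tw|^2\le2|\nabla_nw|^2+C|w|^2\le2|Dw|^2+C|w|^2$. Let $w_j=\int h_j(t)w(t)\,dt$. Parseval's identity in $L^2(\mathbb R)\otimes\mathcal E(S|_N)$ gives
$$
\begin{aligned}
|B_\lambda w|^2+C|w|^2&\ge\tfrac12\big\langle w,(-\partial_t^2+\lambda^2t^2)w\big\rangle-\lambda\langle w,\tau w\rangle\\
&=\lambda\sum_{j\ge0}\big\langle w_j,(j+\tfrac12-\tau)w_j\big\rangle .
\end{aligned}
$$
For $j\ge1$ we have $j+\frac12-\tau\ge\frac12$. For $j=0$, note that $J^*u=\frac12(1+\tau)w_0$. So adding $\lambda|J^*u|^2$ changes the coefficient $\frac12-\tau$ into $1-\frac\tau2\ge\frac12$. Thus
$$
\big(\tfrac\lambda2-C\big)|w|^2\le|B_\lambda w|^2+\lambda|J^*u|^2. \tag{7}
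$$

**Step 3: adding the two estimates.** By (a), $[B_\lambda,\rho P]=[D,\rho P]$. Since $P$ commutes with $c$, this is an endomorphism. It is supported in $K$ and independent of $\lambda$. We have
$$
B_\lambda w=\rho PB_\lambda u+[D,\rho P]u,\qquad B_\lambda z=(1-\rho P)B_\lambda u-[D,\rho P]u .
$$
As $m=\lambda$ on $K$, it follows that
$$
|B_\lambda w|^2+|B_\lambda z|^2\le4|B_\lambda u|^2+C\lambda^{-1}|\sqrt m\,u|^2 .
$$
Combining this with (6) and (7),
$$
|\sqrt m\,u|^2\le2\lambda|w|^2+2|\sqrt m\,z|^2\le C\big(|B_\lambda u|^2+\lambda|J^*u|^2\big)+C\lambda^{-1}|\sqrt m\,u|^2 .
$$
For large $\lambda$ the last term can be absorbed. So there is $\alpha>0$, independent of $\lambda$, such that
$$
|B_\lambda u|^2+\lambda|J^*u|^2\ge2\alpha\,|\sqrt m\,u|^2. \tag{8}
$$

**Step 4: $J$ almost intertwines $A$ and $B_\lambda$.** Put $\Theta=B_\lambda J-JA$. Let $\tilde v$ be the section over $U$ with $\tilde v(t)=v$ for all $t$. Then $P\tilde v=\tau\tilde v=\tilde v$ and $Jv=h_0\rho\tilde v$. The terms of $B_\lambda Jv$ that come from the derivative of $h_0$ and from the potential cancel:
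$$
\big(h_0'\,c(n)+\lambda th_0\,\sigma\big)\tilde v=\lambda th_0\,\sigma(1-\tau)\tilde v=0 .
$$
Therefore
$$
(\Theta v)(t)=h_0(t)L_tv,\qquad\text{where}\quad L_tv=\big(D(\rho\tilde v)\big)(t)-\rho(t)Av .
$$
The $L_t$ form a smooth family of invariant differential operators on $N$ of order at most one. They are independent of $\lambda$ and vanish for $|t|\ge2\delta$.

Write $L_t=a_t\nabla^E+b_t$, with bundle maps $a_t$ and $b_t$. Then $a_0=0$, because $D$ and $A$ have the same symbol on $E$ in directions tangent to $N$. By cocompactness, $\|a_t\|\le C|t|$ and $\|b_t\|\le C$. So (4) gives $|L_tv|^2\le C(t^2|Av|^2+|v|^2)$. Since $\int t^2h_0^2\,dt=1/(2\lambda)$,
$$
|\Theta v|^2\le C\big(\lambda^{-1}|Av|^2+|v|^2\big). \tag{9}
$$

**Step 5: conclusion.** The section $\Theta v$ is supported in $K$, so $\sqrt\lambda\,\langle u,\Theta v\rangle=\langle\sqrt m\,u,\Theta v\rangle$. Expanding and using (8),
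$$
\begin{aligned}
|T(u,v)|^2&=|B_\lambda u+\sqrt\lambda\,Jv|^2+|\sqrt\lambda\,J^*u-Av|^2\\
&=|B_\lambda u|^2+\lambda|J^*u|^2+|Av|^2+\lambda|Jv|^2+\langle\sqrt m\,u,\Theta v\rangle+\langle\Theta v,\sqrt m\,u\rangle\\
&\ge\alpha|\sqrt m\,u|^2+|Av|^2+\tfrac\lambda2|v|^2-\alpha^{-1}|\Theta v|^2 .
\end{aligned}
$$
By (9), this is at least $\alpha|u|^2+|v|^2$ for large $\lambda$. So the self-adjoint regular operator $T$ is bounded below on a core, and is therefore invertible. ∎

**Remark 4.** Suppose that $S$ is a real bundle as in §2.1. Suppose also that it carries a parallel, graded, orthogonal right action of the Clifford algebra $\mathrm{Cl}_q$, commuting with $G$, $c$, $\sigma$ and $\phi$. Then $A$, $\Psi$, $J$, $T$ and $\operatorname{sgn}T$ are real and $\mathrm{Cl}_q$-linear. Compactness and invertibility can be checked after complexifying. So the same proof gives (2) in $KO_q(C^*_{\mathbb R}(G))$.

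## 5. Positive scalar curvature

**Theorem 5.** *Let $M$ be a complete Riemannian manifold of dimension $d$, with a proper isometric $G$-action and an equivariant spin structure. Let $H\subset M$ be an invariant cocompact hypersurface with an invariant unit normal $n$. Suppose that $\operatorname{scal}\ge0$ on $M$ and $\operatorname{scal}>0$ near $H$. Then the index of the spin Dirac operator of $H$ vanishes in $KO_{d-1}(C^*_{\mathbb R}(G))$, and hence in $K_{d-1}(C^*(G))$.*

The complex statement, for $H$ partitioning $M$, is [GHM, Theorem 2.1]. As there, the choice of potential is Anghel's [An].

*Proof.* We may assume that $M\setminus H=X\sqcup Y$, with $X$ and $Y$ open and invariant and $n$ pointing from $X$ into $Y$. Otherwise, pass to the infinite cyclic cover obtained by cutting $M$ along $H$ and joining copies end to end, and take one copy of $H$ in it. The action and all the hypotheses lift.

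Let $S=P_{\mathrm{Spin}}(M)\times_{\mathrm{Spin}(d)}\mathrm{Cl}_d$, with the right action of $\mathrm{Cl}_{d-1}\subset\mathrm{Cl}_d$. Define $\sigma(x)=(-1)^{\deg x}\,xe_d$. This is an involution as in §2.1, and it commutes with the right action.

Along $H$, use frames with $e_d=n$. The equation $\tau x=x$ reads $e_dx=(-1)^{\deg x}xe_d$, which means that $x\in\mathrm{Cl}_{d-1}$. So $\ker(\tau-1)$ is the $\mathrm{Cl}_{d-1}$-linear spinor bundle of $H$.

Let $M_-=H\times[-r,0]\subset X\cup H$ be a collar on which $\operatorname{scal}>0$. Choose a smooth invariant function $\chi$ equal to $1$ on $Y$ and to $-1$ on $X\setminus M_-$. Put $\phi=a\chi$ with $a>0$. On $M_+$ we have $\Phi^2=a^2$ and $\{D,\Phi\}=0$, so (1) holds. Also $P=1$ on $H$ and $P=0$ on $H\times\{-r\}$. Thus $A$ is the spin Dirac operator of $H$.

By the Lichnerowicz formula,
$$
B^2\ \ge\ \tfrac14\operatorname{scal}+a^2\chi^2-a\|d\chi\| .
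$$
The right side is at least $a^2$ on $M_+$. For small $a$ it also has a positive lower bound on the cocompact set $M_-$. So $B$ is invertible, and $\operatorname{ind}_G(A)=\operatorname{ind}_G(B)=0$ by Remark 4. ∎

## Appendix. Proof of the Fact in §2.3

This is the usual wave operator argument. We treat $B$; the same proof applies to $A$, with $f=1$.

*Regularity.* Since $M$ is complete, Chernoff's theorem [Ch] says that $B$ is essentially self-adjoint on $L^2(S)$, and that $e^{isB}$ preserves $\Gamma_c^\infty(S)$ and enlarges supports by a distance at most $|s|$.

The operators $e^{isB}$ commute with $G$. So they preserve $\langle\cdot,\cdot\rangle$ and extend to unitaries on $\mathcal E(S)$. For $u\in\Gamma_c^\infty(S)$, the path $s\mapsto e^{isB}u$ is smooth in $\mathcal E(S)$ by (3). Hence
$$
x_\pm=\int_0^\infty e^{-s}e^{\pm isB}u\,ds
$$
lies in the domain of the closure of $B$, and $(1\mp iB)x_\pm=u$. Thus $B\pm i$ have dense range, and the closure is self-adjoint and regular [La, Lemmas 9.7 and 9.8].

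*Compactness.* By the last formula, $(B\pm i)^{-1}$ is a norm limit of operators $Y=\int\varphi(s)e^{isB}ds$ with $\varphi\in C_c^\infty(\mathbb R)$. Choose $a\in C_c^\infty(M)$ such that $\eta(x)=\int_Ga(g^{-1}x)\,dg$ is at least $1$ on $\operatorname{supp}f$. Since $f=(f/\eta)\eta$, it suffices to show that $\eta Y$ is compact.

By ellipticity and finite propagation, $aY$ has a smooth, compactly supported kernel. A partition of unity and Fourier series then give
$$
aY=\sum_ju_j\,(v_j,\cdot)_{L^2},\qquad\sum_j\|u_j\|_{L^2}\|v_j\|_{L^2}<\infty,
$$
with all $u_j$ and $v_j$ smooth and supported in one compact set. Conjugating by $g$ and integrating over $G$ gives $\eta Y=\sum_ju_j\langle v_j,\cdot\rangle$. By (3), this series of rank-one module operators converges in norm. ∎
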